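\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\fod}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\fodt}{\ensuremath{\mathrm{FO}^2_T}}
\newcommand{\fotw}{\ensuremath{\mathrm{FO}^2_{T:tw}}}
\newcommand{\NExpTime}{\textsc{NExpTime}}
\newcommand{\TwoExpTime}{2\textsc{-ExpTime}}
\newcommand{\TwoNExpTime}{2\textsc{-NExpTime}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Two-variable logic with transitive witnesses]{A short proof of decidability for two-variable logic with transitive witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

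\begin{abstract}
Szwast and Tendera proved that satisfiability is in \TwoNExpTime{} for two-variable logic with one transitive relation, provided that existential quantifiers are guarded by transitive atoms. We give a short proof of their theorem by translating this fragment, in exponential time, into two-variable logic with no distinguished relation. The proof adapts filtration and bulldozing from modal logic. A separate argument improves the bound to \TwoExpTime, which is optimal.
\end{abstract}

\keywords{two-variable logic, transitive relation, satisfiability, filtration, computational complexity}
\subjclass[2020]{03B25, 03B70}

\maketitle

\section{Introduction}

Every satisfiable sentence of two-variable first-order logic, \fod, has a finite model \cite{Mor75}, and satisfiability for \fod{} is \NExpTime-complete \cite{GKV97}. Since transitivity takes three variables to state, it has to be added to this logic as a condition on structures. The complexity stays the same if one binary symbol must denote a linear order \cite{Ott01} or an equivalence \cite{KO12}, whereas two transitive relations already lead to undecidability \cite{Kie05,Kaz06}.

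The logic \fodt, with a single transitive relation $T$, lies between these cases. Its finite satisfiability problem is decidable \cite{PH18}. For general satisfiability, Szwast and Tendera \cite{ST19}, correcting their earlier paper \cite{ST13}, obtained a \TwoNExpTime{} upper bound for the fragment \fotw{} \emph{with transitive witnesses}. Here an existential quantifier that relates two elements must ask for them to be connected by $T$, while universal quantification is unrestricted. Their proof makes the cliques of $T$ small, saturates the model, and then compresses witnesses into segments of bounded size by a case analysis of the positions of four cliques. Ramsey's theorem finally makes the sequence of segments regular. They also report that the method of Kiero\'nski and Michaliszyn \cite{KM12} for a universal logic with transitive closure could be extended to a corresponding fragment, with the same bound.

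We prove the theorem of Szwast and Tendera (Corollary~\ref{cor:main}) without any of these steps. We reduce the problem to satisfiability in plain \fod, and the only results we import concern that logic. Afterwards we show that \fotw{} is in fact \TwoExpTime-complete, which closes the gap between the bounds in \cite{ST19}.

\medskip\noindent{\bf Outline of the proof.}
We label each clique of a model with the set $S$ of its 1-types and the set $I$ of 1-types found strictly below it. If a clique labelled $(S,I)$ lies below a clique labelled $(S',I')$, then $S\cup I\subseteq I'$. This inclusion is a transitive relation on labels, and it is expressible with two variables. So we keep the labels and forget that $T$ was transitive. We call the result a \emph{quasi-model}.

To recover a model, we take one clique for each label, make $\Z$ copies of it where copying is allowed, and order the copies by the inclusion above. Ties are broken by the number of the copy. This may connect many elements that were unconnected before, but that does no harm. The labels guarantee that the universal part of the sentence permits these connections, and no witness is ever required to be unconnected.

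Several ingredients are borrowed. Our labels are a reduced form of the \emph{splices} of \cite{ST19}, where the possibility of connecting incomparable cliques is also used, in a local form. The relation on labels is Lemmon's transitive filtration, and breaking ties by means of copies is Segerberg's bulldozing \cite{Seg71}; see \cite{BRV01} for both. Setting aside the parts of a model that cannot be copied goes back to the kings of \cite{Mor75,GKV97}.

\medskip
Section~\ref{sec:prel} fixes notation and a normal form. Section~\ref{sec:quasi} contains the construction, and Section~\ref{sec:main} completes the proof of the theorem. Section~\ref{sec:det}, which that proof does not use, gives the deterministic bound. Section~\ref{sec:disc} discusses the limits of the method.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic notions}

Signatures are relational, and equality is allowed. As usual we assume that all predicates are unary or binary. Other predicates are removed by renaming atoms and adding universal conjuncts \cite{GKV97}. We rely on the following theorem.

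\begin{theorem}[\cite{Mor75,GKV97}]\label{thm:fo2}
A satisfiable \fod-sentence has a finite model, and satisfiability of \fod-sentences is in \NExpTime.
\end{theorem}

An \fod-sentence belongs to \fotw{} if, in its negation normal form, every existential quantifier whose scope has two free variables has a scope of the form $\xi\wedge\chi$, where the \emph{guard} $\xi$ is one of
\[
Txy\wedge Tyx,\qquad Txy\wedge\neg Tyx,\qquad \neg Txy\wedge Tyx .
\]
A \emph{transitive model} is a model in which $T$ is transitive. SAT(\fotw) is the problem of deciding whether a sentence of \fotw{} has a transitive model.

The \emph{1-type} $\tp[a]$ of an element and the \emph{2-type} $\tp[a,b]$ of a pair of distinct elements are the sets of literals that they satisfy. A structure is specified by giving 1-types to its elements and matching 2-types to its pairs. For distinct $a,b$ in any structure, transitive or not, we write
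\begin{itemize}
\item $a\lhd b$ if $Tab$ holds and $Tba$ does not,
\item $a\bowtie b$ if both hold,
\item $a\sim b$ if neither holds.
\end{itemize}
When $T$ is transitive, ``$a=b$ or $a\bowtie b$'' is an equivalence, whose classes are called \emph{cliques}. For two distinct cliques, either every element of one is $\lhd$-below every element of the other, or $\sim$ holds for all pairs between them.

\subsection{Normal form}

A sentence is in \emph{normal form} if it is
\[
\Psi=\forall x\forall y\,\psi_0\ \wedge\ \bigwedge_{k=1}^m\forall x\,(P_kx\rightarrow\exists y\,\psi_k),
\]
where all the $\psi_k$ are quantifier-free, $\psi_0$ has the conjunct $Txy\wedge Tyx\rightarrow Txx$, and each of the $m$ existential conjuncts is of one of three kinds:
\begin{itemize}
\item a \emph{clique} conjunct, in which $\psi_k$ has the guard $Txy\wedge Tyx$;
\item a \emph{strict} conjunct, in which $\psi_k$ has one of the other two guards;
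\item a \emph{global} conjunct, in which $x$ does not occur in $\psi_k$.
\end{itemize}
A \emph{witness} for $a$ is an element $b$ such that $\psi_k[a,b]$ holds.

\begin{lemma}\label{lem:nf}
From an \fotw-sentence one can compute in polynomial time a normal form sentence that has a transitive model if and only if the given sentence has one.
\end{lemma}

\begin{proof}
This is Scott's renaming \cite{Sco62}. Pass to negation normal form, delete vacuous quantifiers, and put $\forall x$ in front. Take an innermost quantified proper subformula $\theta$. Let $u$ be its free variable or, if $\theta$ is closed, the variable of the nearest enclosing quantifier. Replace $\theta$ by $Pu$, with $P$ fresh, and record the conjunct $\forall u\,(Pu\rightarrow\theta)$. Since $\theta$ occurred positively, the new conjunction implies the old one. Conversely, a model of the old one can be expanded by interpreting $P$ as $\theta$.

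Repeat this as long as possible. Up to the names of variables, each recorded conjunct is universal or of one of the three kinds. Merge all universal conjuncts, and add $Txy\wedge Tyx\rightarrow Txx$, which follows from transitivity.
\end{proof}

From now on $\Psi$ is a fixed normal form sentence, $\sigma$ is its signature, and $n\le 2^{|\sigma|}$ is the number of 1-types over $\sigma$. A 2-type is \emph{admissible} if the two-element structure it describes satisfies $\forall x\forall y\,\psi_0$. Let $R^{\lhd}$ be the set of pairs $(\alpha,\alpha')$ such that some admissible 2-type gives $x$ the 1-type $\alpha$, gives $y$ the 1-type $\alpha'$, and has $x\lhd y$. Define $R^{\sim}$ in the same way with $x\sim y$. Both sets can be computed in exponential time by listing all 2-types.

\section{Quasi-models}\label{sec:quasi}

\subsection{Labels}

\begin{definition}
A \emph{label} is a pair $t=(S_t,I_t)$ of sets of 1-types such that $I_t\times S_t\subseteq R^{\lhd}$. For labels $t,t'$ we write
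\[
t\sqsubset t'\quad\text{iff}\quad S_t\cup I_t\subseteq I_{t'}.
\]
A label $t$ is \emph{royal} if neither $t\sqsubset t$ nor $S_t\times S_t\subseteq R^{\sim}$.
\end{definition}

The relation $\sqsubset$ is clearly transitive, and
\begin{equation}\label{eq:up}
t\sqsubset t'\quad\text{implies}\quad S_t\times S_{t'}\subseteq I_{t'}\times S_{t'}\subseteq R^{\lhd}.
\end{equation}

\begin{definition}\label{def:quasi}
A \emph{quasi-model} of $\Psi$ consists of a $\sigma$-structure $\fB\models\Psi$, in which $T$ need not be transitive, a label $\ell(b)$ for each $b\in B$, and a set $K\subseteq B$, such that for all $b\in B$ and all $b'\neq b$:
\begin{enumerate}[\rm(Q1)]
\item $\tp[b]\in S_{\ell(b)}$;
\item if $b\lhd b'$, then $\ell(b)\sqsubset\ell(b')$;
\item if $b\in K$, then $b\bowtie b'$ iff $b'\in K$ and $\ell(b')=\ell(b)$;
\item some element of $K$ has the same label and 1-type as $b$;
\item if $\ell(b)$ is royal, then $b\in K$.
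\end{enumerate}
\end{definition}

The set $K$ supplies one sample clique $K_t=\{c\in K:\ell(c)=t\}$ for each label $t$ in use.

\begin{lemma}\label{lem:complete}
If $\Psi$ has a transitive model, then it has a quasi-model.
\end{lemma}

\begin{proof}
Take the transitive model itself. Label all elements of a clique $C$ with $(S,I)$, where $S$ is the set of 1-types in $C$ and $I$ is the set of 1-types of elements $\lhd$-below $C$. This is a label, because the 2-types of the model are admissible. Condition (Q1) is immediate, and (Q2) follows from transitivity.

Let $K$ be the union of one clique for each label in use. Then (Q3) and (Q4) hold. If two distinct cliques have the same label $t$, then either one is below the other, so that $t\sqsubset t$, or all pairs between them satisfy $\sim$, so that $S_t\times S_t\subseteq R^{\sim}$. Hence a royal label belongs to just one clique, which gives (Q5).
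\end{proof}

\subsection{Construction of a transitive model}

\begin{lemma}\label{lem:sound}
If $\Psi$ has a finite quasi-model, then it has a transitive model.
\end{lemma}

\begin{proof}
Let $(\fB,\ell,K)$ be a finite quasi-model. We build a structure $\fA$ in three steps and then check it.

\medskip\noindent{\em Step 1: the universe.}
A \emph{block} is a pair $(t,i)$, where $t$ is a label in use and $i\in\Z$, with $i=0$ if $t$ is royal. The elements of this block are the pairs $(c,i)$ with $c\in K_t$, and $(c,i)$ receives the 1-type of $c$. Let $A$ be the set of elements of all blocks.

Each $a\in A$ will imitate an element $\pi(a)\in B$ when it looks for witnesses outside its block. If $\ell(c)$ is royal, put $\pi(c,0)=c$. Otherwise list the elements of $B$ that have the label and 1-type of $c$ as $b_0,\dots,b_{r-1}$, and put $\pi(c,i)=b_{i\bmod r}$. Thus $\pi$ preserves labels and 1-types. By (Q4) and (Q5):
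\begin{itemize}
\item[(P)] Every $b\in B$ is of the form $\pi(c,i)$. If $\ell(b)$ is not royal, then $i$ can be chosen arbitrarily large, and also arbitrarily small.
\end{itemize}

\medskip\noindent{\em Step 2: the order on blocks.}
Fix a strict linear order $\prec$ on blocks such that $(t,i)\prec(t',j)$ whenever $i<j$. Define
\[
(t,i)<(t',j)\quad\text{iff}\quad t\sqsubset t'\ \text{ and }\ \bigl(t'\not\sqsubset t\ \text{ or }\ (t,i)\prec(t',j)\bigr).
\]
This relation is irreflexive. It is also transitive. Indeed, let $(t,i)<(t',j)<(t'',h)$. Then $t\sqsubset t''$, and if also $t''\sqsubset t$, then $t'\sqsubset t$ and $t''\sqsubset t'$, so both steps are $\prec$-steps. We need two more properties.
\begin{enumerate}[\rm(O1)]
\item If distinct blocks $(t,i)$ and $(t',j)$ are incomparable, then neither $t\sqsubset t'$ nor $t'\sqsubset t$.
\item If $t\sqsubset t'$, and either $i<j$ or one of $t,t'$ is royal, then $(t,i)<(t',j)$.
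\end{enumerate}
The first holds because $\prec$ is linear. For the second, note that $t\sqsubset t'\sqsubset t$ implies $t\sqsubset t$ and $t'\sqsubset t'$, in which case neither label is royal.

\medskip\noindent{\em Step 3: the 2-types.}
Let $a=(c,i)$ and $a'=(c',j)$ be distinct elements, with $\ell(c)=t$ and $\ell(c')=t'$. Up to exchanging them, there are three cases.
\begin{enumerate}[(a)]
\item \emph{They lie in the same block.} Give $(a,a')$ the 2-type of $(c,c')$. By (Q3), $a\bowtie a'$.
\item \emph{$(t,i)<(t',j)$.} If $\pi(a)\lhd\pi(a')$ in $\fB$, give $(a,a')$ the 2-type of $(\pi(a),\pi(a'))$. Otherwise give it any matching admissible 2-type with $a\lhd a'$. There is one by (Q1) and \eqref{eq:up}.
\item \emph{Their blocks are distinct and incomparable.} Give $(a,a')$ any matching admissible 2-type with $a\sim a'$. If $t\ne t'$, then (O1), (Q2) and (Q3) force $c\sim c'$ in $\fB$, so the 2-type of $(c,c')$ will do. If $t=t'$, then $i\neq j$, so $t$ is not royal. As $t\not\sqsubset t$ by (O1), we have $S_t\times S_t\subseteq R^{\sim}$, and the 2-type exists by (Q1).
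\end{enumerate}

\medskip\noindent{\em Verification.}
All 1-types of $\fA$ come from $\fB$ and all its 2-types are admissible, so $\fA\models\forall x\forall y\,\psi_0$. For distinct $a,a'$, the atom $Taa'$ holds exactly when the block of $a$ is equal to or less than the block of $a'$. So $Taa'$ and $Ta'a''$ imply $Taa''$ when the three elements are distinct. The case $a=a''$ is covered by the conjunct $Txy\wedge Tyx\rightarrow Txx$ of $\psi_0$, and the other cases are trivial. Hence $T$ is transitive.

The global conjuncts hold because, by (Q4), $\fA$ and $\fB$ realize the same 1-types. The clique conjuncts hold because each block is a copy of some $K_t$, and by (Q3) $K_t$ contains the clique witnesses of its elements.

Finally, let a strict conjunct with the guard $Txy\wedge\neg Tyx$ demand a witness for $a=(c,i)$. Then it demands one for $b=\pi(a)$ too. Let $b'$ be such a witness in $\fB$. We have $b\lhd b'$, so $\ell(b)\sqsubset\ell(b')$. By (P), choose $a'=(c',j)$ with $\pi(a')=b'$, taking $j>i$ unless $\ell(b')$ is royal. By (O2), the block of $a$ is less than the block of $a'$. Case (b) then gives $(a,a')$ the 2-type of $(b,b')$, so $a'$ is a witness for $a$. For the guard $\neg Txy\wedge Tyx$ the argument is the same, with $b'\lhd b$ and $j<i$.
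\end{proof}

\section{Decidability of \fotw}\label{sec:main}

It remains to write down Definition~\ref{def:quasi} with two variables.

\begin{theorem}\label{thm:reduction}
From $\Psi$ one can compute in exponential time an \fod-sentence $\Psi^*$ such that the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Psi$ has a transitive model;
\item $\Psi$ has a quasi-model;
\item $\Psi^*$ is satisfiable, with no condition on $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Add a unary predicate $K$ and, for each 1-type $\alpha$ over $\sigma$, unary predicates $\mathsf S_\alpha$ and $\mathsf I_\alpha$. These say that $\alpha$ belongs to the first and to the second component of the label of an element, respectively. We use the abbreviations
\begin{align*}
x\sqsubset y&:=\textstyle\bigwedge_\alpha(\mathsf S_\alpha x\vee\mathsf I_\alpha x\rightarrow\mathsf I_\alpha y),\\
x\approx y&:=\textstyle\bigwedge_\alpha\bigl((\mathsf S_\alpha x\leftrightarrow\mathsf S_\alpha y)\wedge(\mathsf I_\alpha x\leftrightarrow\mathsf I_\alpha y)\bigr),\\
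\mathit{label}(x)&:=\textstyle\bigwedge_{(\alpha,\alpha')\notin R^{\lhd}}\neg(\mathsf I_\alpha x\wedge\mathsf S_{\alpha'}x),\\
\mathit{royal}(x)&:=\neg(x\sqsubset x)\wedge\textstyle\bigvee_{(\alpha,\alpha')\notin R^{\sim}}(\mathsf S_\alpha x\wedge\mathsf S_{\alpha'}x).
\end{align*}
Let $\Psi^*$ be the conjunction of $\Psi$, of $\forall x\,\mathit{label}(x)$, and of the following transcriptions of (Q1)--(Q5):
\begin{align*}
&\forall x\,\textstyle\bigwedge_\alpha(\alpha(x)\rightarrow\mathsf S_\alpha x),\\
&\forall x\forall y\,(Txy\wedge\neg Tyx\rightarrow x\sqsubset y),\\
&\forall x\forall y\,\bigl(Kx\wedge x\ne y\rightarrow((Txy\wedge Tyx)\leftrightarrow(Ky\wedge x\approx y))\bigr),\\
&\forall x\exists y\,\bigl(Ky\wedge x\approx y\wedge\textstyle\bigwedge_\alpha(\alpha(x)\leftrightarrow\alpha(y))\bigr),\\
&\forall x\,(\mathit{royal}(x)\rightarrow Kx).
\end{align*}
This sentence has $O(n^2|\Psi|)$ symbols, and its models are exactly the quasi-models of $\Psi$. So (ii) and (iii) are equivalent, and (i) implies them by Lemma~\ref{lem:complete}. If $\Psi^*$ is satisfiable, then it has a finite model by Theorem~\ref{thm:fo2}, and Lemma~\ref{lem:sound} gives (i).
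\end{proof}

\begin{corollary}[Szwast and Tendera \cite{ST19}]\label{cor:main}
{\rm SAT(\fotw)} is in \TwoNExpTime.
\end{corollary}

\begin{proof}
Compute $\Psi$ by Lemma~\ref{lem:nf} and then $\Psi^*$ by Theorem~\ref{thm:reduction}. Run the \NExpTime{} procedure of Theorem~\ref{thm:fo2} on this exponentially long sentence.
\end{proof}

\section{A deterministic bound}\label{sec:det}

The procedure above guesses an object of doubly exponential size. We now show that it is enough to try all objects of exponential size.

\subsection{Compatible labels}

Labels $t,t'$ are \emph{compatible} if $t=t'$ or
\begin{equation}\label{eq:compat}
t\sqsubset t',\quad\text{or}\quad t'\sqsubset t,\quad\text{or}\quad S_t\times S_{t'}\subseteq R^{\sim}.
\end{equation}
A set of pairwise compatible labels is \emph{coherent}. The labels given to a transitive model in Lemma~\ref{lem:complete} form a coherent set, since two distinct cliques are either ordered or completely unconnected.

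\begin{lemma}\label{lem:coherent}
A coherent set has at most $n^3$ royal labels. Moreover, one can compute in doubly exponential time a list of coherent sets such that every coherent set is contained in one on the list.
\end{lemma}

\begin{proof}
A royal label $t$ has a pair $(\alpha,\alpha')\in(S_t\times S_t)\setminus R^{\sim}$. If two distinct compatible royal labels share this pair, then they are related by $\sqsubset$, say $t\sqsubset t'$. Hence $I_t\subsetneq S_t\cup I_t\subseteq I_{t'}$. So within a coherent set, a royal label $t$ is determined by $\alpha$, $\alpha'$ and the number $|I_t|<n$.

For a set $\Gamma$ of at most five 1-types, call $(\Gamma,S_t\cap\Gamma,I_t\cap\Gamma)$ a \emph{trace} of $t$. There are $O(n^5)$ possible traces. For each set $X$ of traces, let $\Lambda_X$ consist of the labels all of whose traces are in $X$, and put $\Lambda_X$ on the list if it is coherent.

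Given a coherent set $\Lambda$, let $X$ be the set of traces of its members, so that $\Lambda\subseteq\Lambda_X$. Suppose that $t,t'\in\Lambda_X$ are incompatible. This is shown by a set $\Gamma$ of at most five 1-types: one on which $t$ and $t'$ differ, one refuting $t\sqsubset t'$, one refuting $t'\sqsubset t$, and two forming a pair in $(S_t\times S_{t'})\setminus R^{\sim}$. Some members $s,s'$ of $\Lambda$ have the same traces on $\Gamma$ as $t,t'$, respectively. They are then incompatible too, a contradiction. So $\Lambda_X$ is on the list.
\end{proof}

\subsection{Elimination}

The next lemma combines kings \cite{GKV97} with type elimination \cite{Pra79} in the usual way. Let $\Phi=\forall x\forall y\,\phi_0\wedge\bigwedge_i\forall x\exists y\,\phi_i$, where all the $\phi_i$ are quantifier-free. Two 1-types over the signature of $\Phi$, possibly equal, are \emph{joinable} if they are the 1-types of the two elements of a two-element model of $\forall x\forall y\,\phi_0$.

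\begin{lemma}\label{lem:elim}
Let $\Theta$ be a set of 1-types in which any two distinct members are joinable, and at most $k$ members are not joinable with themselves. One can decide in time $2^{\mathrm{poly}(k+|\Phi|)}$ whether $\Phi$ has a model that realizes only 1-types from $\Theta$.
\end{lemma}

\begin{proof}
Call an element a \emph{king} if its 1-type is not joinable with itself. Try every structure $\fK\models\forall x\forall y\,\phi_0$, possibly empty, that consists of kings with 1-types in $\Theta$. It has at most $k$ elements. An \emph{extension} is a model of $\forall x\forall y\,\phi_0$ obtained from $\fK$ by adding one non-king with a 1-type in $\Theta$.

Start with all extensions. Repeatedly delete an extension if, for some $i$, its added element has no $\phi_i$-witness inside it, and cannot be joined to the added element of any remaining extension by a 2-type that is admissible for $\phi_0$ and satisfies $\phi_i$. Accept if $\fK$ is nonempty or some extension remains, and every element of $\fK$ has each of its witnesses in $\fK$ or in a remaining extension.

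Given a model, let $\fK$ consist of its kings. The extensions that occur in the model are never deleted, so the procedure accepts. Conversely, suppose it accepts. Start from $\fK$ together with one element for each remaining extension. In $\omega$ rounds, give every non-king a fresh element for each missing witness, attached to $\fK$ as in a remaining extension. Every pair left undefined consists of two non-kings, whose 1-types are joinable. Joining them yields a model.
\end{proof}

\begin{theorem}\label{thm:det}
{\rm SAT(\fotw)} is \TwoExpTime-complete.
\end{theorem}

\begin{proof}
Kiero\'nski \cite{Kie03} proved hardness for guarded two-variable sentences whose only non-unary symbol is a transitive $T$. These reduce to \fotw: after the renaming of Lemma~\ref{lem:nf}, split each existential quantifier guarded by $Txy$ or $Tyx$ into a clique case and a strict case. We turn to the upper bound.

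For a label $t$, a \emph{$t$-clique} is a $\sigma$-structure that realizes exactly the 1-types in $S_t$, has $a\bowtie b$ for all distinct $a,b$, and satisfies $\forall x\forall y\,\psi_0$ and the clique conjuncts of $\Psi$. These conditions form a sentence of exponential length. If two distinct members of $S_t$ are not joinable for this sentence, then there is no $t$-clique. Otherwise Lemma~\ref{lem:elim}, with $\Theta=S_t$ and $k\le n$, decides in doubly exponential time whether there is one.

Obtain $\Phi$ from $\Psi^*$ by replacing (Q4) and (Q5) with
\begin{enumerate}
\item[(Q4$'$)] for each $b$ and each $\alpha\in S_{\ell(b)}$, some element has label $\ell(b)$ and 1-type $\alpha$;
\item[(Q5$'$)] $b\in K$ iff $\ell(b)$ is royal.
\end{enumerate}
It has exponential length and can be written in the form required by Lemma~\ref{lem:elim}. For each set $\Lambda$ on the list of Lemma~\ref{lem:coherent}, let $\Theta_\Lambda$ consist of the 1-types over the extended signature that specify
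\begin{itemize}
\item a label $t\in\Lambda$ for which a $t$-clique exists,
\item a 1-type over $\sigma$ that belongs to $S_t$, and
\item membership in $K$ according to (Q5$'$).
\end{itemize}
Consider two members of $\Theta_\Lambda$, possibly equal, with labels $t,t'$. Unless $t=t'$ is royal, \eqref{eq:compat} holds. By \eqref{eq:up} they can then be joined by an admissible 2-type without $\bowtie$ that respects (Q2) and (Q3). Call this a \emph{default} connection. Two distinct members with the same royal label $t$ can be joined as in a $t$-clique. So Lemma~\ref{lem:elim} applies with $k\le n^4$. We accept if, for some $\Lambda$ on the list, $\Phi$ has a model that realizes only 1-types from $\Theta_\Lambda$. This takes doubly exponential time.

Suppose that $\Psi$ has a transitive model. Label it as in Lemma~\ref{lem:complete} and define $K$ by (Q5$'$). It then satisfies $\Phi$, each of its cliques with label $t$ is a $t$-clique, and its labels lie in some $\Lambda$ on the list. So we accept.

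Conversely, let $\fB\models\Phi$ realize only 1-types from $\Theta_\Lambda$. For each non-royal label $t$ in use, add a disjoint $t$-clique, label its elements with $t$, and put them in $K$. For each new element $c$, use (Q4$'$) to pick $b\in B$ with the same label and 1-type. For all $b'\in B$ with $b\lhd b'$ or $b'\lhd b$, give $(c,b')$ the 2-type of $(b,b')$. Every pair still undefined contains an element with a non-royal label, so it can be given a default connection.

Now $c$ has its clique witnesses in its $t$-clique and shares its strict witnesses with $b$. The global conjuncts still hold, as no new 1-type over $\sigma$ appears. Conditions (Q1)--(Q3) and (Q5) are preserved, and the added cliques ensure (Q4). We have a quasi-model, so $\Psi$ has a transitive model by Theorem~\ref{thm:reduction}.
\end{proof}

\section{Discussion}\label{sec:disc}

Lemma~\ref{lem:sound} makes two blocks comparable whenever their labels are related by $\sqsubset$. A pair $b\sim b'$ of the quasi-model may therefore have no unconnected counterpart in the model. This is why the argument does not cover \emph{free witnesses}, that is, existential quantifiers guarded by $\neg Txy\wedge\neg Tyx$. The technique of \cite{ST19} stops at the same point, and the fragment with free witnesses is studied further in \cite{MT24}.

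\subsection*{Outlook}
As far as we know, decidability of satisfiability for all of \fodt{} is still open. Our construction also produces an infinite model as soon as one non-royal label is in use, so it does not address finite satisfiability. For that problem \cite{PH18} gives a 3-\NExpTime{} bound, and it would be interesting to know whether labels yield a better one for \fotw.

\end{document}
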